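\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\CC{{\mathbb{C}}}
\def\RR{{\mathbb{R}}}
\def\NN{{\mathbb{N}}}
\def\ZZ{{\mathbb{Z}}}
\def\lie{{\mathfrak{g}}}
\def\ee{{\mathbf{e}}}

\begin{document}
\baselineskip 16pt

\title[A criterion for desingularization]{A criterion for the desingularization of multiple zeta-functions with polynomial denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11M32; Secondary 11M41}
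\keywords{Multiple zeta-function, polynomial denominators, desingularization, Bernoulli polynomials.}

\begin{abstract}
Furusho, Komori, Matsumoto and Tsumura found that a finite combination of shifted Euler-Zagier multiple zeta-functions, with polynomial coefficients, is entire. We give a necessary and sufficient condition for this phenomenon when the denominators are polynomials of any degree whose coefficients have positive real parts. Suppose that the components of a generic fibre of the map defined by the denominators are orbits of a group of coordinatewise affine transformations. Then one combination is entire for every grid of summation, and its values at non-positive integers are given by Bernoulli polynomials. This covers all generically finite maps. In every other case, and for almost every grid, no non-trivial combination is entire. We also show that only products of Barnes zeta-functions have finitely many singular hyperplanes for generic grids.
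\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The object of this paper is the {\bf multiple zeta-function with polynomial denominators}
\begin{equation}\label{zeta}
\zeta(s;P;\beta,\gamma):=\sum_{m_1=0}^\infty\cdots\sum_{m_r=0}^\infty\ \prod_{t=1}^d P_t(\beta_1+\gamma_1m_1,\ldots,\beta_r+\gamma_rm_r)^{-s_t},
\end{equation}
where $s=(s_1,\ldots,s_d)$ are complex variables and $\beta,\gamma\in\RR_{>0}^r$ are parameters. We assume throughout that $P_1,\ldots,P_d\in\CC[x_1,\ldots,x_r]$ are non-zero, that their non-zero coefficients have positive real parts, and that each $x_i$ occurs in at least one of them. Series \eqref{zeta} converges absolutely when all $\Re s_t$ are large. Its study goes back to Mellin and Mahler \cite{Mah}, and its meromorphic continuation belongs to the theory developed by Cassou-Nogu\`es \cite{CN}, Sargos \cite{Sar} and Essouabri \cite{Ess}. In general there are infinitely many singular hyperplanes, and the non-positive integer points are points of indeterminacy (see \cite{AET,EM}).

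The best-known special case is the {\bf multiple zeta-function of Euler-Zagier type} $\zeta_r(s_1,\ldots,s_r)$, for which $P_t=x_1+\cdots+x_t$ and $\beta_i=\gamma_i=1$. Furusho, Komori, Matsumoto and Tsumura \cite{FKMT1} discovered that all of its singularities cancel in one finite combination of its shifts. For instance,
\begin{align*}
&(s_1-1)(s_2-1)\zeta_2(s_1,s_2)+s_2(s_2+1-s_1)\zeta_2(s_1-1,s_2+1)\\
&\qquad-s_2(s_2+1)\zeta_2(s_1-2,s_2+2)
\end{align*}
is entire. They named this the \textit{desingularization}, and used it to attach unambiguous values to all integer points. In \cite{FKMT2} they extended it to more general linear denominators, including those of zeta-functions of root systems. Komiyama \cite{Kom} identified the resulting values with certain renormalized values, and Komiyama and Shinohara \cite{KS} proved shuffle product formulas for them. These works concern linear denominators, and they do not show where the cancellation ceases to be possible. We therefore consider the following.

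\begin{problem}\label{prob}
For which $P$ is some non-trivial finite combination $\sum_{k\in\ZZ^d}a_k(s)\,\zeta(s-k;P;\beta,\gamma)$, with $a_k\in\CC[s]$, an entire function?
\end{problem}

The answer is a condition of symmetry. Put $\partial_i=\partial/\partial x_i$, let $n$ be the generic rank of the Jacobian matrix $(\partial_iP_t)$, and let
$$\lie:=\Bigl\{\,Y=\sum_{i=1}^r(a_ix_i+b_i)\partial_i\ \Bigm|\ a_i,b_i\in\CC,\ \ YP_1=\cdots=YP_d=0\,\Bigr\}.$$
One always has $\dim\lie\leqslant r-n$. Our criterion is the equality
\begin{equation}\label{crit}
\dim\lie=r-n,
\end{equation}
which can be checked by linear algebra. If \eqref{crit} holds, one combination is entire for \textit{all} $(\beta,\gamma)$. If \eqref{crit} fails, then for \textit{almost all} $(\beta,\gamma)$ no non-trivial combination is entire, even if it is allowed to depend on $(\beta,\gamma)$ in an arbitrary way. This dichotomy (Theorem \ref{T-main}) is the main result of the paper.

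Linearity thus plays no role. The criterion holds whenever $r$ of the denominators are algebraically independent, whatever their degrees. On the other hand, for a single denominator it holds only if $P$ is a polynomial in a product of powers of affine-linear forms in disjoint sets of variables (Proposition \ref{P-one}). The words `almost all' cannot be omitted (Example \ref{E-Gauss}), and we do not determine the exceptional null set.

In Section \ref{sec-1} we study the dependence of \eqref{zeta} on the parameters. In Section \ref{sec-2} we construct the desingularization under \eqref{crit} (Theorem \ref{T-exist}) and evaluate it at non-positive integers (Theorem \ref{T-values}). Section \ref{sec-3} is devoted to the converse. There we also classify the $P$ for which \eqref{zeta} generically has only finitely many singular hyperplanes (Theorem \ref{T-finite}). Section \ref{sec-4} contains examples.

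Three of our tools come from elsewhere. The proof of Proposition \ref{P-cont} adapts to series the integration by parts of Nilsson and Passare \cite{NP}. The dimension counts in Proposition \ref{P-bounded} and Theorem \ref{T-exist} are of the kind used by Lipshitz \cite{Lip} and Zeilberger \cite{Zei}. Lemmas \ref{L-delta} and \ref{L-exact} are close in spirit to the separability problem for algebraic functions in creative telescoping \cite{CFMS}.

\section{Multiple zeta-functions and their shifts}\label{sec-1}

In this section we show that a desingularization for sufficiently many parameters forces one of bounded size for all parameters. We write $\NN_0$ for the set of non-negative integers and $\ee_i$ for the unit vectors. We use multi-index notation such as $P^{-s}=\prod_tP_t^{-s_t}$ (principal branches) and $\gamma m=(\gamma_im_i)$.

\begin{definition}
For $R=\sum_ka_k(s)P^k$ in the subring $\CC[s][P_1^{\pm1},\ldots,P_d^{\pm1}]$ of $\CC(x)[s]$, set
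$$Z_R(s;\beta,\gamma):=\sum_{m\in\NN_0^r}(RP^{-s})(\beta+\gamma m)=\sum_ka_k(s)\,\zeta(s-k;P;\beta,\gamma).$$
We call $R$ a {\bf desingularizer} at $(\beta,\gamma)$ if $R\neq0$ in $\CC(x)[s]$ and $Z_R(s;\beta,\gamma)$ is entire.
\end{definition}

The condition $R\ne0$ excludes the trivial combinations coming from algebraic relations among the $P_t$. After a translation of $s$ we may always assume that $R\in\CC[s][P]$. Here and below, a function defined for large $\Re s_t$ is called entire if it has an entire continuation.

On $[\varepsilon,\infty)^r$ we have $|P_t(x)|\geqslant\Re P_t(x)\gg x^a$ for every monomial $x^a$ of $P_t$. Hence, for $F\in\CC[s,x]$,
\begin{equation}\label{est}
\partial^\alpha(FP^{-s})\ll(x_1\cdots x_r)^Cx^{-\alpha}\qquad(\alpha\in\NN_0^r)
\end{equation}
locally uniformly in $s$. The exponent $C$ is independent of $\alpha$, and is as negative as we wish when all $\Re s_t$ are large. Define
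$$S_if=\sum_{m=0}^\infty f|_{x_i=\beta_i+\gamma_im},\qquad I_if=\int_{\beta_i}^\infty f\,dx_i,\qquad E_i=S_i-\gamma_i^{-1}I_i.$$
Let $B_l(u)$ be the Bernoulli polynomials and $B_l=B_l(0)$. The Euler-Maclaurin formula reads
\begin{equation}\label{EM}
\begin{split}
E_if=&-\sum_{l=1}^N\frac{B_l\gamma_i^{l-1}}{l!}\,\partial_i^{l-1}f|_{x_i=\beta_i}\\
&-\frac{(-\gamma_i)^N}{N!}\int_0^\infty B_N(\{u\})\,\partial_i^Nf|_{x_i=\beta_i+\gamma_iu}\,du.
\end{split}
\end{equation}
Taking $N$ large and using \eqref{est}, we obtain the following.

\begin{lemma}\label{L-EM}
For distinct $i_1,\ldots,i_l$ and $F\in\CC[s,x]$, the function $E_{i_1}\cdots E_{i_l}(FP^{-s})$ is entire, the remaining $x_i$ being fixed positive numbers. So is $E_i(FP^{-s})$ for $F\in\CC(x_i)[s]$ without poles on $[\beta_i,\infty)$.
\end{lemma}

The meromorphic continuation of \eqref{zeta} is classical. We include a proof because we need its dependence on the parameters.

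\begin{proposition}\label{P-cont}
For every $N\in\NN_0$ there is a non-zero product $b(s)$ of linear polynomials with integer coefficients such that $b(s)\zeta(s;P;\beta,\gamma)$ extends to $\{\Re s_t>-N\ (1\leqslant t\leqslant d)\}$, holomorphically in $s$ and jointly analytically in $(s,\beta,\gamma)$.
\end{proposition}

\begin{proof}
Write $F_t(x)=P_t(\beta+\gamma x)=\sum_{a\in A_t}c_{t,a}x^a$. The set $A_t\subset\NN_0^r$ is independent of $(\beta,\gamma)$ and is stable under decreasing coordinates, and $\Re c_{t,a}>0$. We regard the $c_{t,a}$ as free complex variables with positive real parts. For $a\in\NN_0^r$, $k\in\NN_0^d$ and $\theta\in[0,\infty)^r$ put
$$f_{a,k}=x^aF^{-s-k},\qquad\Sigma_\theta f=\sum_{m\in\NN_0^r}f(m+\theta).$$
We prove the assertion for every $\Sigma_\theta f_{a,k}$, with holomorphy in $(s,c)$ and continuity in $(s,c,\theta)$. We use induction on $r$, the case $r=0$ being trivial.

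For $\mu\in[0,\infty)^r$ put $w_t(\mu)=\max_{a\in A_t}\mu\cdot a$ and
$$\omega_\mu(a,k)=\mu\cdot a+\sum_t(N-k_t)w_t(\mu).$$
Divide $[0,\infty)^r$ into finitely many rational cones on which all $w_t$ are linear, and let $\mathcal M$ be a set of integral generators of their edges. On $[0,\infty)^r$ we have $|F_t(x)|\asymp\exp w_t\bigl((\log(1+x_i))_i\bigr)$. Therefore $\Sigma_\theta f_{a,k}$ converges on the whole domain if
$$\kappa(a,k):=\sum_{\mu\in\mathcal M}\max\{0,\ \omega_\mu(a,k)+|\mu|+1\}$$
vanishes, where $|\mu|=\sum_i\mu_i$. We use a second induction on $\kappa$.

Choose $\mu\in\mathcal M$ whose term in $\kappa(a,k)$ is positive. The polynomial $\lambda(s)=|\mu|+\mu\cdot a-\sum_t(s_t+k_t)w_t(\mu)$ is non-constant, and
\begin{align*}
\lambda(s)f_{a,k}=&\sum_i\mu_i\,\partial_i(x_if_{a,k})\\
&-\sum_t\sum_{a'\in A_t}(s_t+k_t)(w_t(\mu)-\mu\cdot a')\,c_{t,a'}f_{a+a',k+\ee_t}.
\end{align*}
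In every non-zero term of the double sum, $\omega_\mu$ has decreased and no $\omega_\nu$ has increased. For $\mu_i>0$ and $f=x_if_{a,k}$, Taylor's formula gives
$$\Sigma_\theta\partial_if=-\sum_{m_i=0}f(m+\theta)-\int_0^1(1-u)\,\Sigma_{\theta+u\ee_i}\partial_i^2f\,du.$$
The first term on the right is a sum of the same type in $r-1$ variables. Moreover $\partial_i^2f$ is a $\CC[s,c]$-linear combination of terms $f_{a',k'}$ with $\omega_\nu(a',k')\leqslant\omega_\nu(a,k)-\nu_i$ for all $\nu$. Thus the induction hypotheses apply to every term.
\end{proof}

\begin{proposition}\label{P-bounded}
\begin{enumerate}[{\rm (i)}]
\item For a finite-dimensional space $\mathcal R_0\subset\CC[s][P]$, the set of $(\beta,\gamma)$ at which $\mathcal R_0$ contains a desingularizer is either a null set or all of $\RR_{>0}^{2r}$.
\item Suppose that the set of $(\beta,\gamma)$ admitting a desingularizer is not null. Then there is a finite-dimensional space $\mathcal R\subset\CC[s][P]$ such that any $3^r$ points of $\RR_{>0}^{2r}$ have a common desingularizer in $\mathcal R$.
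\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{P-cont}, $Z_R$ is entire if and only if certain products $b(s)Z_R$ vanish to prescribed orders along the zeros of $b$. These are linear conditions on $R\in\mathcal R_0$ whose coefficients are real analytic in $(\beta,\gamma)$. A non-zero solution exists exactly where all minors of size $\dim\mathcal R_0$ vanish. This proves (i).

For (ii), let $V_e$ be the span of the monomials in $P$ of degree at most $e$. For large $e$, $\dim V_e$ is a polynomial in $e$ of degree $n$. By (i) and countability there is an $N$ such that every $(\beta,\gamma)$ has a desingularizer $R\in\CC[s]\otimes V_N$ of degree at most $N$ in $s$. Let $P^k$ run over a monomial basis of $V_e$. The elements $P^kR(s-k,x)$ are desingularizers at the same point. They are linearly independent over $\CC(s)$, as one sees from the terms of highest degree in $s$. Hence they span a subspace of $\CC(s)\otimes V_{e+N}$ of codimension $\dim V_{e+N}-\dim V_e=O(e^{n-1})$. Fix $e$ so large that any $3^r$ subspaces of this codimension meet non-trivially. By Cramer's rule, the intersection contains a non-zero element of bounded degree in $s$ which is a $\CC[s]$-linear combination of each of the $3^r$ families.
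\end{proof}

\section{Construction of the desingularization}\label{sec-2}

The idea of this section is to make the summand $RP^{-s}$ a derivative in all the variables at once. Let $\Gamma$ be the identity component of the group of transformations $(x_i)\mapsto(a_ix_i+b_i)$ which preserve every $P_t$. Its Lie algebra is $\lie$, and each $a_i$ is a character of $\Gamma$.

\begin{lemma}\label{L-group}
\begin{enumerate}[{\rm (i)}]
\item A generic orbit of $\Gamma$ has dimension $\dim\lie$, and $\dim\lie\leqslant r-n$.
\item There are affine-linear forms $z_1,\ldots,z_q$ with linearly independent linear parts, each semi-invariant under $\Gamma$, such that $\CC[x]^\Gamma\subset\CC[z_1,\ldots,z_q]$. If $x_i$ occurs in $z_\nu$, then the character of $z_\nu$ is $a_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $Y=\sum_i(a_ix_i+b_i)\partial_i\in\lie$ vanishes at a generic point $x^0$. Then $0=\partial_i(YP_t)(x^0)=a_i\,\partial_iP_t(x^0)$ for all $i$ and $t$, so $Y=0$. Thus $\lie$ embeds into the kernel of the Jacobian matrix at $x^0$, which gives (i).

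The translations in $\Gamma$ form a linear subspace $U$ of $\CC^r$, and $\Gamma/U$ is a torus. Hence the space of $U$-invariant affine-linear forms has a basis $1,z_1,\ldots,z_q$ of semi-invariants, and $\CC[x]^U=\CC[z_1,\ldots,z_q]$. The last assertion follows by comparing coefficients of $x_i$.
\end{proof}

\begin{theorem}\label{T-exist}
Assume \eqref{crit}. Then there exist $G\in\CC[s,x]$ and a non-zero $R\in\CC[s][P]$ such that
\begin{equation}\label{total}
RP^{-s}=\partial_1\cdots\partial_r\bigl(GP^{-s}\bigr).
\end{equation}
They can be chosen with coefficients in the field generated by those of $P$.
\end{theorem}

\begin{proof}
Each $x_i$ occurs in some $P_t$, hence in some $z_\nu$. So there is a product $\ell$ of $r$ affine-linear forms which is semi-invariant with character $a_1\cdots a_r$. The operator
$$\Theta(f)=P^s\,\partial_1\cdots\partial_r(\ell fP^{-s})$$
on $\CC(s)\otimes\CC(x)$ then preserves $\Gamma$-invariance. It is injective, because each map $f\mapsto P^s\partial_i(fP^{-s})$ raises the degree in $s$ by exactly one.

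Put $\Pi=P_1\cdots P_d$ and $p=\deg\Pi$. Let $W_e$ be the $\CC(s)$-span of the functions $f/\Pi^e$ with $f\in\CC[x]^\Gamma$ and $\deg f\leqslant2pe$. Each differentiation multiplies the denominator by $\Pi$ and raises the degree of the numerator in $x$ by at most $p-1$. Hence $\Theta(W_e)\subset W_{e+r}$. Also $W_e$ contains the space $V_e$ spanned by the monomials in $P$ of degree at most $e$, and $\dim V_e\geqslant\binom{e+n}{n}$.

By \eqref{crit}, an affine subspace of dimension $n$ is transversal to a generic orbit. An invariant polynomial is determined by its restriction to this subspace, so $\dim W_e=O(e^n)$. If $\Theta(W_e)$ met $\CC(s)\otimes V_{e+r}$ trivially for all $e$, we would have
$$\dim W_{e+r}\geqslant\dim W_e+\binom{e+n}{n},$$
whence $\dim W_e\gg e^{n+1}$, a contradiction.

Thus $R=\Theta(f/\Pi^e)$ is a non-zero element of $\CC(s)[P]$ for some $e$ and some $f\in\CC(s)[x]$. Clearing denominators in $s$ and replacing each $s_t$ by $s_t-e$, we get \eqref{total}. The last assertion holds because \eqref{total} is a system of linear equations in the coefficients of $G$ and $R$.
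\end{proof}

\begin{theorem}\label{T-values}
Suppose that $G\in\CC[s,x]$ and a non-zero $R\in\CC[s][P^{\pm1}]$ satisfy \eqref{total}. Then $Z_R(s;\beta,\gamma)$ is a non-zero entire function for every $(\beta,\gamma)$. For $k\in\NN_0^d$, writing $G(-k,x)P(x)^k=\sum_lc_lx^l$, we have
\begin{equation}\label{values}
Z_R(-k;\beta,\gamma)=(-1)^r\sum_lc_l\prod_{i=1}^r\gamma_i^{\,l_i-1}B_{l_i}(\beta_i/\gamma_i).
\end{equation}
\end{theorem}

\begin{proof}
We have $S_i\partial_if=E_i\partial_if-\gamma_i^{-1}f|_{x_i=\beta_i}$, so $Z_R$ is entire by Lemma \ref{L-EM} and \eqref{est}. At $s=-k$ the function $GP^{-s}$ is a polynomial, and the integrals in \eqref{EM} vanish for large $N$. The remaining terms of $S_i\partial_i$ send $x_i^l$ to $-\gamma_i^{l-1}B_l(\beta_i/\gamma_i)$, which gives \eqref{values}.

To see that $Z_R\neq0$, put $s=\sigma c$ with a generic $c\in\RR_{>0}^d$ and collect the points of the grid with the same value of $P$. We obtain a series $\sum_\lambda q_\lambda(\sigma)e^{-\lambda\sigma}$ with distinct exponents and $\Re\lambda\to\infty$. Each $q_\lambda$ is a positive multiple of a value $R(\sigma c,x)$. Since the grid is Zariski dense, not all $q_\lambda$ vanish. The finitely many non-zero terms with the least $\Re\lambda$ form a non-zero exponential polynomial, which cannot be cancelled by the other terms as $\sigma\to+\infty$.
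\end{proof}

\section{Necessity of the criterion}\label{sec-3}

We now come to the main theorem.

\begin{theorem}\label{T-main}
The following conditions on $P$ are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $\dim\lie=r-n$.
\item Some $R$ is a desingularizer at every $(\beta,\gamma)$.
\item The set of $(\beta,\gamma)$ which admit a desingularizer is not a null set.
\item For some $(\beta,\gamma)$, some $R$ is a desingularizer at $(\beta+\gamma m,\gamma)$ for all $m\in\NN_0^r$.
\end{enumerate}
\end{theorem}

Section \ref{sec-2} shows that (i) implies (ii), and clearly (ii) implies (iii) and (iv). For the converse we first show that \eqref{crit} follows if $RP^{-s}$ can be integrated in closed form with respect to any one or two of the variables (Proposition \ref{P-alg}). We then deduce this integrability from the absence of poles.

Let $K=\CC(x)$, and let $L$ be the field of elements of $K$ algebraic over $\CC(P)$. For each $j$ choose $y_j\in\{P_1,\ldots,P_d\}$ with $h_j:=\partial_jy_j\neq0$. Put $D_j=h_j^{-1}\partial_j$ and $K_j=\ker D_j=\CC(x_k\mid k\neq j)$. We say that $f\in K[s]$ is {\bf $j$-exact}, with {\bf primitive} $G$, if $fP^{-s}=\partial_j(GP^{-s})$ and $G\in K[s]$.

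In the lemmas below $j$ is fixed, and we write $y,h,D$ for $y_j,h_j,D_j$. Let $\sigma$ be the variable $s_t$ attached to $y$, and let $s'$ denote the others. The map
\begin{equation}\label{twist}
f\longmapsto P^sD(fP^{-s})=Df-f\sum_ts_t\,DP_t/P_t
\end{equation}
raises the degree in $\sigma$ by one and multiplies the leading coefficient by $-1/y$. Hence primitives are unique, and for every $D$-stable field $\Lambda$ between $\CC(P)$ and $K$ we have
\begin{equation}\label{division}
\Lambda[s]P^{-s}=\bigoplus_{l\geqslant0}D^l\bigl(\Lambda[s']P^{-s}\bigr).
\end{equation}
From now on $\Lambda$ is the smallest $D$-stable field containing $L$.

Let $Q\in L[s]$ and $0\neq H\in\CC[x]$, and put $v=1/(Hh)$. Write $QP^{-s}=\sum_lD^l(q_lP^{-s})$ with $q_l\in\Lambda[s']$. Integration by parts gives
\begin{equation}\label{parts}
vQP^{-s}=D(GP^{-s})+\rho P^{-s},
\end{equation}
where
\begin{equation}\label{rho}
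\rho=\sum_lq_l\,(-D)^lv,\qquad GP^{-s}=\sum_{0\leqslant a<l}\bigl((-D)^av\bigr)\,D^{l-1-a}(q_lP^{-s}).
\end{equation}
By \eqref{division} for the field $K$, \textit{the function $Q/H$ is $j$-exact if and only if $\rho=0$}. In that case its primitive is $G$.

\begin{lemma}\label{L-delta}
Let $\delta$ be a derivation of $K$ over $\CC$ with $\delta K_j\subset K_j$ and $\delta y=0$, extended to $\overline{K_j}(x_j)$. Assume one of the following.
\begin{enumerate}[{\rm (a)}]
\item $\delta(y(\xi))=0$ for every root $\xi\in\overline{K_j}$ of $Hh$, regarded as a polynomial in $x_j$.
\item The elements $\delta^mv$ $(m\geqslant0)$ span a finite-dimensional space over $K_j$.
\end{enumerate}
Then $\delta v/v\in K_j$.
\end{lemma}

\begin{proof}
For $\xi\in\overline{K_j}$ put $z=x_j-\xi$. Then $\delta=\delta_\xi+(\delta z)\partial_j$, where $\delta_\xi$ acts on the coefficients of Laurent expansions in $z$ and so does not lower the order at $\xi$. We claim that $\delta z$ vanishes at $\xi$ whenever $\xi$ is a root of $Hh$.

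In case (a), let $e$ be the order of $y-y(\xi)$. Then $(\delta z)h=-\delta_\xi(y-y(\xi))$ has order at least $e$, while $h$ has order $e-1$. In case (b), if the claim failed, then $\delta$ would strictly increase the order of every pole at $\xi$. Since $v$ has a pole there, the $\delta^mv$ would be linearly independent. This proves the claim.

The poles of $\delta x_j=-\delta_0y/h$ lie among the roots of $h$, so by the claim there are none. Thus $\delta x_j$ is a polynomial in $x_j$ of degree at most one. Using the claim again, we get $\delta z/z\in\overline{K_j}$ for every root $\xi$ of $Hh$. Hence $\delta v/v\in\overline{K_j}\cap K=K_j$.
\end{proof}

\begin{lemma}\label{L-exact}
\begin{enumerate}[{\rm (i)}]
\item If some non-zero $R\in L[s]$ is $j$-exact, then $DL\subset L$.
\item If $DL\subset L$, $Q\neq0$, and $Q/H$ is $j$-exact with primitive $G$, then $Dv/v\in L$ and $G\in vL[s]$.
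\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{twist}, the homogeneous part of $R$ of highest degree in $s$ is divisible by the linear form $\sum_ts_t\,yDP_t/P_t$, in which $\sigma$ has coefficient $1$. By unique factorization, the coefficients of this form are algebraic over $L$. Hence $DP_t\in L$ for all $t$, and so $DL\subset L$.

(ii) Now $\Lambda=L$, so $\rho=0$ shows that $v$ satisfies a non-trivial linear differential equation in $D$ with coefficients in $L$. Its solutions in $K$ form a finite-dimensional space over $K_j$.

Since $K$ is algebraic over $K_j(y)$, some of the $x_k$ with $k\neq j$ form a transcendence basis of $K$ over $L$. Let $\delta$ be one of the corresponding partial derivations over $L$. Then $[\delta,D]$ vanishes on $L$ and on this basis, so it is zero. Thus $\delta$ preserves $K_j$ and the space of solutions, and Lemma \ref{L-delta} (b) gives
$$\delta(Dv/v)=D(\delta v/v)=0.$$
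As this holds for each such $\delta$, the element $Dv/v$ is algebraic over $L$, and so lies in $L$. Therefore $D^av\in vL$ for all $a$, and $G\in vL[s]$ by \eqref{rho}.
\end{proof}

\begin{proposition}\label{P-alg}
Suppose that a non-zero $R\in L[s]$ is $j$-exact for every $j$, with primitive $G_j$, and that $G_i$ is $j$-exact whenever $i\neq j$. Then \eqref{crit} holds.
\end{proposition}

\begin{proof}
Lemma \ref{L-exact} with $H=1$ gives $\partial_jL\subset h_jL$, $\partial_jh_j\in h_j^2L$ and $h_jG_j\in L[s]$. Applying it again with $H=h_i$ and $Q=h_iG_i$, we get
$$\partial_jh_i\in h_ih_jL\qquad(1\leqslant i,j\leqslant r).$$
By induction on $\alpha$ it follows that
\begin{equation}\label{jets}
\partial^\alpha P_t\in h_1^{\alpha_1}\cdots h_r^{\alpha_r}L\qquad(\alpha\in\NN_0^r).
\end{equation}
Let $X=\sum_ic_i\partial_i$ be a derivation of $K$ over $L$, and put $u_i=Xh_i/h_i$. By \eqref{jets}, $X(\partial^\alpha P_t)=(\alpha\cdot u)\,\partial^\alpha P_t$. For a generic point $x^0$ define
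$$Y=\sum_i\bigl(c_i(x^0)-u_i(x^0)(x_i-x_i^0)\bigr)\partial_i.$$
Then for every $\alpha$,
$$\partial^\alpha(YP_t)(x^0)=\bigl(X(\partial^\alpha P_t)-(\alpha\cdot u)\,\partial^\alpha P_t\bigr)(x^0)=0.$$
Hence $Y\in\lie$, and $Y$ agrees with $X$ at $x^0$. The derivations of $K$ over $L$ form a $K$-space of dimension $r-n$, so $\dim\lie\geqslant r-n$. Equality follows from Lemma \ref{L-group}.
\end{proof}

We turn to the analytic part. A point $x'=(x_k)_{k\neq j}\in\RR_{>0}^{r-1}$ determines a line parallel to the $x_j$-axis. The degree $e_t$ of $P_t$ on this line is independent of $x'$; let $e$ be that of $y$. Near $x_j=+\infty$ we can expand $x_j$ in a convergent Laurent series in $y^{-1/e}$, with coefficients real analytic in $x'$. The same holds for $\log P_t-(e_t/e)\log y$. We call two points $x'$ {\bf equivalent} if these expansions of $\log P_1,\ldots,\log P_d$ coincide.

Let $\Delta\in\CC[x]$ be a common denominator of $v$ and of the coefficients of $Q$, $G$, $\rho$ and the $q_l$. We call $x'$ {\bf regular} if the leading coefficient of $\Delta$ with respect to $x_j$ does not vanish at $x'$. At a regular point each of these functions $f$ has an expansion $f(y;x')$.

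\begin{lemma}\label{L-lines}
Let $X$ be a finite set of regular points. Suppose that
\begin{equation}\label{sumint}
\sum_{x'\in X}\int^\infty\frac QH\,P^{-s}\,dx_j
\end{equation}
is entire, the lower limits of integration being sufficiently large. Then $\sum_{x'\in C}\rho(y;x')=0$ for each equivalence class $C$ in $X$.
\end{lemma}

\begin{proof}
By \eqref{parts}, each integral differs from $\int^\infty\rho P^{-s}dy$ by an entire function. Put $\tau=\sum_te_ts_t/e$, so that $(\tau,s')$ are coordinates on $\CC^d$. We have
$$\rho P^{-s}=\sum_\nu c_\nu(s';x')\,y^{\nu-\tau},$$
where $\nu\in e^{-1}\ZZ$ is bounded above and $c_\nu$ is entire in $s'$. The integral of the term of index $\nu$ has only a simple pole along $\tau=\nu+1$, with residue $c_\nu$. The terms of smaller index together contribute a function holomorphic near this hyperplane. By descending induction, $\sum_{x'\in X}c_\nu=0$ for all $\nu$. That is, $\sum_{x'\in X}\rho P^{-s}=0$ as a function of $y$ and $s$.

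For a generic large $y$, this is a relation among exponential functions of $s'$ with polynomial coefficients. Inequivalent points give distinct exponentials, and the assertion follows.
\end{proof}

The next lemma separates the lines in a class. A differential equation of bounded size has boundedly many singular points, whereas many lines produce many singular points unless these do not move with the line. By an {\bf $M$-box} we mean a set
$$\prod_{k\neq j}\{\beta_k+\gamma_km\mid0\leqslant m<M_k\}\qquad\text{with }M_k\in\{1,M\}.$$

\begin{lemma}\label{L-box}
Fix $H$ and a finite-dimensional $\CC$-subspace $\mathcal Q\subset L[s]$. For every sufficiently large $M$ and almost every $(\beta,\gamma)$ the following holds. If $Q\in\mathcal Q$ and \eqref{sumint} is entire for every $M$-box $X$, then $Q/H$ is $j$-exact.
\end{lemma}

\begin{proof}
We may assume that $Q\neq0$. Since $G$, $\rho$ and the $q_l$ depend linearly on $Q$, we can fix $\Delta$ for all $Q\in\mathcal Q$. The corresponding numerators have bounded degree, and we take $M$ larger than this bound.

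For $k\neq j$ put $\delta_k=\partial_k-(\partial_ky)D$. This is the derivative with respect to $x_k$ in the coordinates $(y,x')$, so it commutes with $D$. Let $J$ be the set of $k\ne j$ such that $\delta_kP_t=0$ for all $t$. For $k\in J$, the derivation $\delta_k$ kills $\Lambda$. Hence $q_l(y;x')$ does not depend on the coordinates $x_k$ $(k\in J)$. Let $a(x')$ be the leading coefficient of $v(y;x')$, and let $k_0$ be the field generated by the coefficients of $P$ and $H$. For almost all $(\beta,\gamma)$ we have:
\begin{enumerate}[(1)]
\item The $\beta_k,\gamma_k$ are algebraically independent over $k_0$, and all points of all $M$-boxes are regular.
\item Two points of an $M$-box are equivalent if and only if they differ only in coordinates belonging to $J$.
\item The sum of $a(x')$ over any class in an $M$-box is non-zero.
\end{enumerate}
For (2), note that the differing coordinates of the two points vary independently with $(\beta,\gamma)$. If the points were equivalent for a non-null set of parameters, they would be so for all parameters, and the expansions of $\log P_t$ would not depend on those coordinates. For (3), the sum is a quotient of real analytic functions of $(\beta,\gamma)$, and it tends to a positive multiple of $a((\beta_k)_{k\ne j})$ as $\gamma\to0$.

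We first show that $\delta_kv/v\in K_j$ for $k\in J$. Otherwise, by Lemma \ref{L-delta} (a), there is a root $\xi$ of $Hh$ such that the algebraic function $c(x')=y(\xi)$ depends on $x_k$. Consider the $M$-box with $M_i=1$ for $i\in J\setminus\{k\}$ and $M_i=M$ otherwise. Each of its classes consists of $M$ points which differ only in $x_k$.

Choose a monomial in $s'$ whose coefficients $w_l$ in the $q_l$ are not all zero. There is a class $C$ on which the $w_l(y;x')$ are not all zero. Indeed, otherwise their numerators would vanish for all $x_j$ and $(x_i)_{i\in J}$ and for $M$ values of each remaining coordinate, and hence identically. By Lemma \ref{L-lines}, the algebraic function $V(y)=\sum_{x'\in C}v(y;x')$ satisfies
$$\sum_lw_l(y)\Bigl(-\frac d{dy}\Bigr)^lV=0.$$
Here the $w_l$ may be regarded as rational functions of bounded degree on one fixed line of $C$. Let $\Sigma$ consist of the critical values of $y$ on that line and the values of $y$ at the zeros and poles of the non-zero $w_l$. Then $|\Sigma|$ is bounded independently of $M$, $Q$ and $(\beta,\gamma)$, and every branch of $V$ is holomorphic outside $\Sigma$.

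On the other hand, let $k_1$ be the field generated over $k_0$ by the common coordinates of the points of $C$. By (1), each $c(x')$ $(x'\in C)$ is transcendental over $k_1$ and algebraic over $k_1(x_k')$. Also the $k$th coordinates of two distinct points of $C$ are algebraically independent over $k_1$. Hence $v$ has a pole above $y=c(x')$ on the line $x'$, and on no other line of $C$. Continuing $v(y;x')$ to that pole, we obtain a branch of $V$ which is unbounded near $c(x')$. Thus $|\Sigma|\geqslant M$, which is false for large $M$.

It follows that $v(y;x')/a(x')$ does not depend on $x_k$ $(k\in J)$. By \eqref{rho}, neither does $\rho(y;x')/a(x')$. Now take the $M$-box with all $M_i=M$. By Lemma \ref{L-lines} and (3), $\rho$ vanishes on each of its lines. By the choice of $M$, we conclude that $\rho=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}]
Assume (iii), and let $\mathcal R$ be as in Proposition \ref{P-bounded} (ii). Let $\mathcal Q_i$ be the space of all $h_iG_i$, where $G_i$ is the primitive of an $i$-exact element of $\mathcal R$. It is finite-dimensional, and lies in $L[s]$ by Lemma \ref{L-exact}. Choose $M$ and $(\beta,\gamma)$ so that Lemma \ref{L-box} applies, for every $j$, to $(H,\mathcal Q)=(1,\mathcal R)$ and to all $(h_i,\mathcal Q_i)$. We also require that a common denominator of all these $G_i$ vanishes at no point of the grid.

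Let $R\in\mathcal R$ be a common desingularizer at the points $(\beta+\gamma m,\gamma)$ with $m\in\{0,1,M\}^r$, and put $g=RP^{-s}$. Taking differences, we see that the sum of $g$ over
\begin{equation}\label{products}
\prod_{k=1}^r\{\beta_k+\gamma_km\mid0\leqslant m<M_k\}\qquad(M_k\in\{1,M,\infty\})
\end{equation}
is entire. Take $M_j=\infty$ and all other $M_k$ finite. By Lemma \ref{L-EM}, the sum of $I_jg$ over any $M$-box is entire. By Lemma \ref{L-box}, $R$ is $j$-exact for every $j$; let $G_j$ be its primitive.

A pole of $G_j$ on a half-line of integration would produce a pole of $g$. So for large $\Re s_t$,
\begin{equation}\label{Ij}
I_jg=-\bigl(G_jP^{-s}\bigr)|_{x_j=\beta_j}.
\end{equation}
In particular $S_jg$ is entire on every line of the grid. For $i\neq j$ the left-hand side of \eqref{Ij} is smooth in $x_i$, so the right-hand side has no pole for $x_i\geqslant\beta_i$. Hence, by Lemma \ref{L-EM}, the last three terms in
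$$S_iS_jg=(\gamma_i\gamma_j)^{-1}I_jI_ig+\gamma_i^{-1}E_jI_ig+\gamma_j^{-1}E_iI_jg+E_iE_jg$$
are entire. Therefore
\begin{equation}\label{plane}
\gamma_i\gamma_j\,S_iS_jg+\int_{\beta_j}^\infty\bigl(G_iP^{-s}\bigr)|_{x_i=\beta_i}\,dx_j\quad\text{is entire}.
\end{equation}
The same holds with $\beta_i$ replaced by $\beta_i+\gamma_im$ $(m\in\NN_0)$, and this replacement changes $S_iS_jg$ by an entire function. Now use \eqref{products} with $M_i=M_j=\infty$. We find that the sum of $\int^\infty G_iP^{-s}dx_j$ over any $M$-box is entire. By Lemma \ref{L-box}, $G_i$ is $j$-exact, and Proposition \ref{P-alg} gives (i).

Next assume (iv). Taking differences, we see that $S_jg$ and $S_iS_jg$ are entire for every choice of the initial point in the grid. The regular lines of the grid are Zariski dense. Hence Lemma \ref{L-lines}, applied to single lines, gives $\rho=0$ for $(H,Q)=(1,R)$, and $R$ is $j$-exact for every $j$. Then \eqref{plane} holds at a Zariski dense set of initial points. The same argument with $(H,Q)=(h_i,h_iG_i)$ shows that $G_i$ is $j$-exact. Again Proposition \ref{P-alg} gives (i).
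\end{proof}

The same method decides when no shifts are needed at all.

\begin{theorem}\label{T-finite}
The following conditions on $P$ are equivalent.
\begin{enumerate}[{\rm (i)}]
\item There are affine-linear forms $z_1,\ldots,z_q$ in pairwise disjoint sets of variables such that every $P_t$ is a constant multiple of a monomial in $z_1,\ldots,z_q$.
\item For every $(\beta,\gamma)$, the function \eqref{zeta} has only finitely many singular hyperplanes.
\item This is so for a set of $(\beta,\gamma)$ which is not null.
\end{enumerate}
\end{theorem}

In case (i), series \eqref{zeta} is a product of zeta-functions of Barnes type, up to an exponential factor.

\begin{proof}
Assume (i), omit any $z_\nu$ which divides no $P_t$, and let $r_\nu$ be the number of variables in $z_\nu$. Then $G=\prod_\nu z_\nu^{r_\nu}$ satisfies \eqref{total} with a non-zero product $R\in\CC[s]$ of linear polynomials. So (ii) follows from Theorem \ref{T-values}. Clearly (ii) implies (iii).

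Assume (iii). By Proposition \ref{P-cont} and countability, one $R\in\ZZ[s]$ is a desingularizer on a non-null set. By Proposition \ref{P-bounded} (i) it is one everywhere. By the proof of Theorem \ref{T-main}, $R$ is $j$-exact for every $j$, and $G_i$ is $j$-exact for $i\neq j$.

Fix $j$. The proof of Lemma \ref{L-exact} (i) now shows that each $yDP_t/P_t$ is a constant. Hence, for $Q=R$, we have $q_l\in y^l\CC[s']$. So $v=1/h$ satisfies a non-trivial equation $\sum_lc_ly^lD^lv=0$ with $c_l\in\CC$. Since $D$ increases the order of every pole, each root of $h$ must be a root of $y$. Thus $y$ has only one root as a polynomial in $x_j$. Since $\partial_jP_t/P_t$ is proportional to $h/y$, the same holds for $P_1\cdots P_d$. Therefore the distinct irreducible factors of $P_1\cdots P_d$ involve disjoint sets of variables, and have degree at most one in each variable.

Let $z$ be such a factor, of multiplicity $m_t$ in $P_t$, and suppose that it involves $x_i$. By uniqueness of primitives,
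$$\Bigl(1-\sum_tm_ts_t\Bigr)G_i=R\,z/\partial_iz.$$
Suppose that $\partial_iz$ involves some $x_j$. Then on a generic line parallel to the $x_j$-axis, $G_i$ has a simple pole at a point where no $P_t$ vanishes. A derivative has no simple pole, so this contradicts $j$-exactness. Hence $z$ is affine-linear.
\end{proof}

\section{Examples}\label{sec-4}

\begin{example}
If all $P_t$ have degree at most one, the fibres of $P$ are orbits of a group of translations, so \eqref{crit} holds. This accounts for the existence of the desingularizations of untwisted series in \cite{FKMT1,FKMT2}.
\end{example}

\begin{example}
Let $d=r$ and $P_j=c_1x_1^{e_1}+\cdots+c_jx_j^{e_j}$ with $e_j\geqslant1$, the power-sum denominators studied in \cite{EM}. Here $n=r$, and we can take $G=x_1\cdots x_r$. Indeed, $\partial_jx_j=1+x_j\partial_j$, and on functions of $P$ we have
$$x_j\partial_j=e_j(P_j-P_{j-1})\sum_{k\geqslant j}\frac{\partial}{\partial P_k}\qquad(P_0=0).$$
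Hence $Z_R$ is obtained from
$$\prod_{j=1}^r\Bigl(1-e_j(u_jv_j+\cdots+u_rv_r)(v_j^{-1}-v_{j-1}^{-1})\Bigr)\qquad(v_0^{-1}=0)$$
by replacing $\prod_ju_j^{l_j}v_j^{m_j}$ with $\prod_j(s_j)_{l_j}\cdot\zeta(s+m;P;\beta,\gamma)$, where $(s)_l=s(s+1)\cdots(s+l-1)$. For $e_j=\beta_j=\gamma_j=1$ this is \cite[Theorem 3.8]{FKMT1}, and \eqref{values} is the formula for special values found there. For example, for $\zeta_2$ it gives $Z_R(0,-2)=2B_2^2=1/18$.
\end{example}

For a single denominator the criterion is very restrictive.

\begin{proposition}\label{P-one}
Let $d=1$. Then \eqref{crit} holds if and only if $P=\Phi(z_1^{e_1}\cdots z_q^{e_q})$, where $\Phi$ is a polynomial in one variable, $e_\nu\geqslant1$, and the $z_\nu$ are affine-linear forms in pairwise disjoint sets of variables.
\end{proposition}

\begin{proof}
Assume \eqref{crit}. By Lemma \ref{L-group}, $\CC[x]^\Gamma$ is spanned by the invariant monomials in the $z_\nu$, and it has transcendence degree one. So these monomials are the powers of a single one, say $z^e$. If two forms $z_\nu,z_{\nu'}$ occurring in $z^e$ had a variable in common, they would have the same character. Then $z^ez_{\nu'}/z_\nu$ would be another invariant monomial of the same degree, which is impossible.

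Conversely, such a $P$ is preserved by an $(r-q)$-dimensional group of translations. It is also preserved by the scalings $z_\nu\mapsto\lambda_\nu z_\nu$ with $\prod_\nu\lambda_\nu^{e_\nu}=1$. Hence $\dim\lie\geqslant r-1$.
\end{proof}

\begin{example}
For $P=x_1x_2+1$ write $Z(s)$ for \eqref{zeta}. Taking $G=x_1x_2$, we find that
$$(1-s)^2Z(s)+s(1-2s)Z(s+1)+s(s+1)Z(s+2)$$
is entire for all $(\beta,\gamma)$. In contrast, $P=x_1x_2+x_3$ has $\dim\lie=1<2$. So it has no desingularizer for almost all $(\beta,\gamma)$.
\end{example}

\begin{example}\label{E-Gauss}
By Proposition \ref{P-one}, a homogeneous $P$ satisfies \eqref{crit} only if it is a product of powers of linear forms in disjoint sets of variables. Thus $P=x_1^2+x_2^2$ fails the criterion. Nevertheless, at $\beta=\gamma=(1,1)$ series \eqref{zeta} equals $\zeta(s)L(s,\chi_{-4})-\zeta(2s)$, which has only two poles. Hence the exceptional null set in Theorem \ref{T-main} can be non-empty.
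\end{example}

\begin{example}\label{E-Witten}
For $P=(x_1+x_2,\,x_1x_2)$ write $Z(s_1,s_2)$ for \eqref{zeta}. The map $P$ is finite but not birational. Taking $G=x_1x_2$, we obtain the entire function
$$(1-s_2)(1-s_1-s_2)Z(s_1,s_2)+s_1(s_1+1)Z(s_1+2,s_2-1).$$
The diagonal $Z(s,s)$ belongs to the single denominator $x_1x_2(x_1+x_2)$, which fails \eqref{crit}. At $\beta=\gamma=(1,1)$ it is the Witten zeta-function of $SU(3)$, up to a factor $2^s$.

This particular point is not exceptional. By Romik \cite[Theorem 1.2]{Rom}, $Z(s,s)$ has a simple pole at $s=1/2-k$ with residue $(-1/16)^k\binom{2k}{k}\zeta(1/2-3k)$ for each $k\in\NN_0$. A desingularizer would give a linear recurrence with polynomial coefficients for these residues. By the functional equation of $\zeta(s)$, there would be one for $\zeta(1/2+3k)$ as well. This is impossible, because
$$\sum_{k\geqslant1}\zeta(1/2+3k)z^k=\sum_{m\geqslant1}\frac{m^{-1/2}z}{m^3-z}$$
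has infinitely many poles.
\end{example}

More generally, Weyl's dimension polynomial of a simple Lie algebra of rank at least two fails \eqref{crit}, by Proposition \ref{P-one}. By Theorem \ref{T-main} (iv), no single combination desingularizes the Witten zeta-function together with all the series obtained by raising its lower limits of summation. Beyond $SU(3)$, our method does not decide the case of the Witten zeta-function alone.

\begin{question}
When \eqref{crit} fails, which $(\beta,\gamma)$ still admit a desingularizer? Do they all come from discrete symmetries of $P$ and the grid, such as the reflections in Example \ref{E-Gauss}?
\end{question}

\begin{thebibliography}{99}

\bibitem{AET} S. Akiyama, S. Egami and Y. Tanigawa, \emph{Analytic continuation of multiple zeta-functions and their values at non-positive integers}, Acta Arith. \textbf{98} (2001), 107--116.

\bibitem{CN} P. Cassou-Nogu\`es, \emph{Valeurs aux entiers n\'egatifs des s\'eries de Dirichlet associ\'ees \`a un polyn\^ome I}, J. Number Theory \textbf{14} (1982), 32--64.

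\bibitem{CFMS} S. Chen, R. Feng, P. Ma and M. F. Singer, \emph{Separability problems in creative telescoping}, arXiv:2102.03693.

\bibitem{Ess} D. Essouabri, \emph{Singularit\'es des s\'eries de Dirichlet associ\'ees \`a des polyn\^omes de plusieurs variables et applications en th\'eorie analytique des nombres}, Ann. Inst. Fourier \textbf{47} (1997), 429--483.

\bibitem{EM} D. Essouabri and K. Matsumoto, \emph{Values of multiple zeta-functions with polynomial denominators at non-positive integers}, arXiv:1908.09248.

\bibitem{FKMT1} H. Furusho, Y. Komori, K. Matsumoto and H. Tsumura, \emph{Desingularization of complex multiple zeta-functions}, Amer. J. Math. \textbf{139} (2017), 147--173; arXiv:1508.06920.

\bibitem{FKMT2} H. Furusho, Y. Komori, K. Matsumoto and H. Tsumura, \emph{Desingularization of multiple zeta-functions of generalized Hurwitz-Lerch type and evaluation of $p$-adic multiple $L$-functions at arbitrary integers}, RIMS K\^oky\^uroku Bessatsu \textbf{B68} (2017), 27--66.

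\bibitem{Kom} N. Komiyama, \emph{An equivalence between desingularized and renormalized values of multiple zeta functions at negative integers}, Int. Math. Res. Not. (2019), 551--577.

\bibitem{KS} N. Komiyama and T. Shinohara, \emph{Shuffle product of desingularized multiple zeta functions at integer points}, arXiv:2302.11444.

\bibitem{Lip} L. Lipshitz, \emph{The diagonal of a $D$-finite power series is $D$-finite}, J. Algebra \textbf{113} (1988), 373--378.

\bibitem{Mah} K. Mahler, \emph{\"Uber einen Satz von Mellin}, Math. Ann. \textbf{100} (1928), 384--398.

\bibitem{NP} L. Nilsson and M. Passare, \emph{Mellin transforms of multivariate rational functions}, J. Geom. Anal. \textbf{23} (2013), 24--46.

\bibitem{Rom} D. Romik, \emph{On the number of $n$-dimensional representations of $SU(3)$, the Bernoulli numbers, and the Witten zeta function}, Acta Arith. \textbf{180} (2017), 111--159; arXiv:1503.03776.

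\bibitem{Sar} P. Sargos, \emph{Prolongement m\'eromorphe des s\'eries de Dirichlet associ\'ees \`a des fractions rationnelles de plusieurs variables}, Ann. Inst. Fourier \textbf{34} (1984), no. 3, 83--123.

\bibitem{Zei} D. Zeilberger, \emph{A holonomic systems approach to special functions identities}, J. Comput. Appl. Math. \textbf{32} (1990), 321--368.

\end{thebibliography}

\end{document}
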